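\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bd}{\mathsf D^{\mathrm b}}
\newcommand{\kb}{\mathsf K^{\mathrm b}}
\newcommand{\sing}{\mathsf D_{\mathsf{Sg}}^{\mathsf{gr}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\CC}{\mathsf C}
\newcommand{\GG}{\mathsf G}
\newcommand{\NN}{\mathsf N}
\newcommand{\TT}{\mathsf T}
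\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\topm}{top}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Tilting objects in singularity categories and simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a noetherian AS-regular algebra whose Beilinson algebra $\nabla A$ is levelled and Koszul. For suitable idempotents $e$, Thibault proved that the singularity category $\sing(eAe)$ is the derived category of a corner of the Koszul dual of $\nabla A$. We give a short direct proof, which also removes the hypothesis $eA_0e\cong k$. The tilting object comes from the simple $\nabla A$-modules annihilated by the idempotent. The argument rests on graded projective resolutions and duality. It uses no mutations, no categories of tails, and neither Orlov's embedding theorem nor the tilting theorem of Minamoto--Mori.
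\end{abstract}

\thanks{2020 {\em Mathematics Subject Classification.} 16S38, 16G50, 16S37, 18G80}
\thanks{{\em Key words and phrases.} Singularity category, tilting object, AS-regular algebra, Beilinson algebra, levelled algebra, Koszul algebra}
\maketitle
\tableofcontents

\section{Introduction}

The singularity category of a graded noetherian algebra $R$ is the quotient
\[
	\sing(R):=\bd(\gr R)/\kb(\proj^{\Z}R)
\]
of the bounded derived category by the perfect complexes \cite{Buc87, Orl09}. For Gorenstein $R$ it describes the graded Cohen--Macaulay modules up to projective summands. A tilting object turns questions about these modules into questions about a finite-dimensional algebra.

Several known tilting objects concern algebras $R=eAe$, with $A$ an AS-regular algebra and $e$ an idempotent. Amiot--Iyama--Reiten \cite{AIR15} worked with bimodule Calabi--Yau algebras of Gorenstein parameter $1$. Iyama--Takahashi \cite{IT13} treated Gorenstein isolated quotient singularities, and Mori--Ueyama \cite{MU16} their noncommutative analogues. Thibault \cite{Thi20} extended the last two results by placing the Koszul hypothesis on the Beilinson algebra $\nabla A$ instead of on $A$. Our aim is a simpler proof of that theorem, in the following form.

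\begin{theorem*}
Let $A$ be a locally finite noetherian AS-regular algebra of Gorenstein parameter $\ell\geq1$, with $\nabla A$ levelled and Koszul. Let $e\in A_0$ be an idempotent such that
\begin{enumerate}
\item $A/AeA$ is finite-dimensional;
\item $eAe$ is AS-Gorenstein of parameter $\ell$.
\end{enumerate}
Let $\tilde e\in\nabla A$ be the induced idempotent, and let $L$ be the largest direct summand of $\nabla A/\rad\nabla A$ with $L\tilde e=0$. Then
\[
	\sing(eAe)\cong\bd\big(\Ext^\bullet_{\nabla A}(L,L)\big).
\]
If $eA_0$ and $(1-e)A_0$ have no common non-zero summand, for instance if $A_0$ is basic, this reads
\[
	\sing(eAe)\cong\bd\big((1-\tilde e)(\nabla A)^!(1-\tilde e)\big).
\]
\end{theorem*}

This is \cite[Theorem B and Theorem 4.1]{Thi20} without the hypothesis $eA_0e\cong k$. The equality of the two parameters is part of \cite[Setting 2.22]{Thi20}, and the condition on summands is tacit in that paper. Remark \ref{rem:hyp} shows that the last formula needs both.

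The only earlier proof we know is the one in \cite{Thi20}. It passes to the category of tails $\qgr A\cong\qgr eAe$, and compares the semiorthogonal decomposition of Orlov \cite{Orl09, BS15} with that of Minamoto--Mori \cite{MM11}. The comparison is made by iterated levelled mutations \cite{Hil95}, and the result is identified by means of the Serre functor. Orlov's embedding is also the tool used in the related papers \cite{Ami13, MU16, CLZ21}.

We stay in $\bd(\gr R)$ and write the equivalence down. Put $M=Ae$ and $V=M\oplus\cdots\oplus M(\ell-1)$. By keeping track of degrees in projective resolutions, we show in Section \ref{sec:M} that
\begin{itemize}
\item $V$ has no self-extensions, and $\End(V)=\nabla A$;
\item $\Hom^\bullet(V,R(j))=0$ for $j<0$;
\item $V$ generates $\sing(R)$.
\end{itemize}
It follows quickly that $-\otimes_{\nabla A}V$ induces an equivalence from the thick subcategory generated by $L$ to $\sing(R)$. When $\nabla A$ is levelled and Koszul, shifting each simple summand of $L$ by its level gives a tilting object. Beyond basic homological algebra, we quote only the standard tilting theorem.

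Several ingredients are borrowed, although we include their proofs. Lemma \ref{lem:pi} is the elementary first step of Orlov's argument \cite[Section 2]{Orl09}; see also \cite{IY20}. The use of the resolution of $A_0$ to prove generation is familiar from \cite{MM11, IT13, AIR15}. Parts a) and b) of Proposition \ref{prop:M} are close to results proved for Calabi--Yau algebras in \cite[Section 2]{AIR15}. The tilting property of the shifted simple modules is due to Hille \cite{Hil95}, and it is also used in \cite{Thi20}.

\subsection*{Notation}

The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Modules are right modules unless stated otherwise, and noetherian means noetherian on both sides. We write $\gr R$ for the finitely generated graded modules, $\proj^{\Z}R$ for the projective ones, and $X(i)_j=X_{i+j}$. The word \emph{degree} refers to this internal grading. For a finite-dimensional algebra $\Lambda$, $\bd(\Lambda)$ is the bounded derived category of finite-dimensional modules. In a triangulated category, $\Hom^\bullet(X,Y)=\bigoplus_{n\in\Z}\Hom(X,Y[n])$, and $\langle\Omega\rangle$ is the thick subcategory generated by a set of objects $\Omega$.

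\section{Preliminaries}

\subsection{Levelled Koszul algebras}

A finite-dimensional algebra $\Lambda$ is \emph{directed} if there is no cycle of non-zero non-invertible maps between indecomposable projective modules. Such an algebra has finite global dimension, and $f\Lambda f$ is directed for every idempotent $f$.

\begin{definition}
The algebra $\Lambda$ is \emph{levelled} if its simple modules $S$ can be given integer levels $s(S)$ such that $\Ext^1_\Lambda(S,S')\neq0$ implies $s(S')=s(S)-1$. It is \emph{Koszul} if it has a grading $\Lambda=\bigoplus_{n\geq0}\Lambda_n$, with $\Lambda_0$ semisimple, for which each simple module has a graded projective resolution whose $n$th term is generated in degree $n$. The \emph{Koszul dual} is the Yoneda algebra
\[
	\Lambda^!:=\Ext^\bullet_\Lambda(\Lambda/\rad\Lambda,\Lambda/\rad\Lambda).
\]
\end{definition}

If $\Lambda$ is levelled and $P$ is the projective cover of a simple module $S$, then all composition factors of $\rad P$ have level less than $s(S)$. In particular, $\Lambda$ is directed.

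\begin{lemma}[{\cite[Lemma 3.1]{Hil95}}]
\label{lem:kos}
If $\Lambda$ is levelled and Koszul, then $\Ext^n_\Lambda(S,S')\neq0$ implies $s(S')=s(S)-n$ for all simple modules $S$ and $S'$.
\end{lemma}

\begin{proof}
Let $(P_n)_{n\geq0}$ be the linear resolution of $S$, which is minimal. Each indecomposable summand $P'$ of $P_{n+1}$ has a non-zero component of the differential to some indecomposable summand $P$ of $P_n$. By linearity, its image lies in $\rad P$ but not in $\rad^2P$. Thus $\Ext^1_\Lambda(\topm P,\topm P')\neq0$. By induction, all simple summands of $\topm P_n$ have level $s(S)-n$.
\end{proof}

\subsection{Tilting objects and quotients}

An object $T$ of a triangulated category $\TT$ is \emph{tilting} if $\Hom(T,T[n])=0$ for $n\neq0$ and $\langle T\rangle=\TT$.

\begin{theorem}[{\cite[Theorem 4.3]{Kel94}}]
\label{thm:tilt}
If $\TT$ is an idempotent complete algebraic triangulated category with a tilting object $T$, then $\TT\cong\kb(\proj\End(T))$.
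\end{theorem}

Recall that passing to a Verdier quotient $\TT/\NN$ does not change $\Hom^\bullet(X,Y)$ if $\Hom^\bullet(X,\NN)=0$ or $\Hom^\bullet(\NN,Y)=0$ \cite[II.2.3.3]{Ver96}. For a positively graded noetherian algebra $R$, let $\pi\colon\bd(\gr R)\to\sing(R)$ be the quotient functor.

\begin{lemma}
\label{lem:pi}
Let $X,Y\in\bd(\gr R)$ satisfy
\[
	\Hom^\bullet(X,R(i))=0\ \text{ for }i<0,\qquad \Hom^\bullet(R(j),Y)=0\ \text{ for }j\geq0.
\]
Then $\pi\colon\Hom^\bullet(X,Y)\to\Hom^\bullet(\pi X,\pi Y)$ is bijective.
\end{lemma}

\begin{proof}
First divide by $\langle R(j)\mid j\geq0\rangle$. This subcategory has no non-zero morphisms to $Y$, or to $R(i)$ with $i<0$. So $\Hom^\bullet(X,Y)$ is unchanged, and $\Hom^\bullet(X,R(i))$ remains zero for $i<0$. Therefore $\Hom^\bullet(X,Y)$ is again unchanged when we further divide by $\langle R(i)\mid i<0\rangle$. The resulting category is $\sing(R)$.
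\end{proof}

\subsection{AS-regular algebras}

Let $B=\bigoplus_{i\geq0}B_i$ be a locally finite noetherian algebra of finite injective dimension on both sides. The functors $(-)^*:=\mathbf R\underline{\Hom}(-,B)$ are then mutually inverse dualities between $\bd(\gr B)$ and $\bd(\gr B^{\op})$. The degree $t$ part of the cohomology of $X^*$ is $\Hom^\bullet(X,B(t))$.

\begin{definition}
The algebra $B$ is \emph{AS-Gorenstein of parameter $\ell$} if $B_0^*\cong(DB_0)(\ell)[-d]$, both over $B_0$ and over $B_0^{\op}$, where $d$ is the injective dimension. It is \emph{AS-regular} if moreover $B$ and $B_0$ have finite global dimension.
\end{definition}

Suppose that $B$ is AS-Gorenstein and $B_0$ has finite global dimension. Then $\langle B_0\rangle=\langle DB_0\rangle$, and this subcategory contains all finite-dimensional modules concentrated in degree $0$. Hence
\begin{equation}
\label{eq:dual}
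	\langle B_0\rangle^*=\langle B_0(\ell)\rangle.
\end{equation}
Applying the inverse duality gives \eqref{eq:dual} with left and right exchanged. In particular, for a finite-dimensional module $N$ concentrated in degree $0$, on either side,
\begin{equation}
\label{eq:gor}
	\Hom^\bullet(N,B(t))=0\quad\text{for }t\neq-\ell.
\end{equation}

\begin{setting}
\label{setting}
From now on, $A$ is AS-regular of parameter $\ell\geq1$, and $e\in A_0$ is an idempotent. We put $R:=eAe$ and $M:=Ae$, and assume that
\begin{enumerate}[(i)]
\item $A/AeA$ is finite-dimensional;
\item $R$ is AS-Gorenstein of parameter $\ell$;
\item $R_0$ has finite global dimension.
\end{enumerate}
\end{setting}

The exact functor $X\mapsto Xe$ sends $\gr A$ to $\gr R$, because $N\mapsto NA$ embeds the lattice of submodules of $Xe$ into that of $X$. In particular, $M\in\gr R$.

The \emph{Beilinson algebra} is the lower triangular matrix algebra
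\[
	\Lambda=\nabla A:=(A_{j-i})_{0\leq j,i\leq\ell-1}=\End_{\gr A}\big(A\oplus\cdots\oplus A(\ell-1)\big),
\]
and $\tilde e:=\diag(e,\ldots,e)$. Condition (iii) is automatic when $\Lambda$ is levelled, since $R_0$ is then a corner of a directed algebra.

\section{A generator of the singularity category}
\label{sec:M}

In this section the AS-Gorenstein conditions are used only through \eqref{eq:dual} and \eqref{eq:gor}. Each statement therefore has a version for left modules, with $eA$ in place of $M$.

\begin{lemma}
\label{lem:res}
In $\bd(\gr A)$ we have
\begin{enumerate}[a)]
\item $A_{\geq1}\in\langle A(-1),\ldots,A(-\ell)\rangle$;
\item $A\in\langle A_0(\ell),A(1),\ldots,A(\ell)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The minimal graded projective resolution $P$ of $A_{\geq1}$ is finite, and its generators have degrees at least $1$. Dualising $0\to A_{\geq1}\to A\to A_0\to0$ shows that $P^*$ has no cohomology in degrees less than $-\ell$. Let $t$ be the lowest degree in which the complex $P^*$ is non-zero. By minimality, the differentials of the bounded complex of $A_0$-modules $(P^*)_t$ land in the radical. By Nakayama's lemma, this complex has non-zero cohomology at its last non-zero term. Thus $t\geq-\ell$, which means that the generators of $P$ have degrees at most $\ell$.

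b) By a) for left modules, $A\in\langle A_0,A(-1),\ldots,A(-\ell)\rangle$ in $\bd(\gr A^{\op})$. Dualise and use \eqref{eq:dual}.
\end{proof}

\begin{proposition}
\label{prop:M}
The following hold in $\bd(\gr R)$.
\begin{enumerate}[a)]
\item Left multiplication gives $A_t\cong\Hom^\bullet(M,M(t))$ for all $t>-\ell$.
\item $\Hom^\bullet(M,R(t))=0$ for all $t<0$. Moreover, $M^*\cong eA$.
\item The object $\pi M\oplus\cdots\oplus\pi M(\ell-1)$ generates $\sing(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $Q\to M$ be the minimal graded projective resolution over $R$, and let $Z$ be the cone of the induced map
\[
	Q\otimes_ReA\longrightarrow Ae\otimes_ReA\longrightarrow A.
\]
Then $Z$ is a bounded above complex of finitely generated projective $A$-modules living in degrees $\geq0$, and $Ze$ is acyclic. So each $H^n(Z)$ is a finitely generated $A/AeA$-module, and is therefore finite-dimensional. It is filtered by modules $N(-j)$, with $N$ concentrated in degree $0$ and $j\geq0$. For $t>-\ell$, \eqref{eq:gor} gives $\Hom^\bullet(H^n(Z),A(t))=0$. Each space $\Hom(Z,A(t)[m])$ depends only on a bounded truncation of $Z$, so $\Hom^\bullet(Z,A(t))=0$. Hence
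\[
	A_t=\Hom^\bullet_A(A,A(t))\cong\Hom^\bullet_A(Q\otimes_ReA,A(t))\cong\Hom^\bullet_R(M,M(t)),
\]
and the composite sends an element to left multiplication by it.

b) The vanishing holds for $t\ll0$, because $M^*\in\bd(\gr R^{\op})$. We proceed by increasing induction on $t<0$. Applying $(-)e$ to Lemma \ref{lem:res} b) gives
\[
	M\in\langle A_0e(\ell),M(1),\ldots,M(\ell)\rangle.
\]
The functor $\Hom^\bullet(-,R(t))$ vanishes on $M(1),\ldots,M(\ell)$ by induction. It vanishes on $A_0e(\ell)$ by \eqref{eq:gor} for $R$, since $t\neq0$. So it vanishes on $M$.

The map $eA\to M^*$ given by left multiplication is now a quasi-isomorphism in negative degrees, where both sides have zero cohomology. In the remaining degrees it is a quasi-isomorphism by a).

c) By Lemma \ref{lem:res} a), the subcategory $\langle R,M(-1),\ldots,M(-\ell)\rangle$ contains $A_{\geq1}e$, and hence its summand $R_{\geq1}=eA_{\geq1}e$. So it contains $R_0$, and hence the $R_0$-module $A_0e$. Since $M$ is an extension of $A_0e$ by $A_{\geq1}e$, we obtain
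\begin{equation}
\label{eq:down}
	M\in\langle R,M(-1),\ldots,M(-\ell)\rangle.
\end{equation}
The same holds for the left module $eA$, and $(eA)^*\cong M$ by b) for left modules. Dualising gives
\begin{equation}
\label{eq:up}
	M\in\langle R,M(1),\ldots,M(\ell)\rangle.
\end{equation}
By \eqref{eq:down} and \eqref{eq:up}, a thick subcategory of $\sing(R)$ containing $\ell$ consecutive twists of $\pi M$ contains the next twist in each direction, and so contains them all. Finally, every $N\in\gr R$ is isomorphic to $(N\otimes_ReA)e$. Applying $(-)e$ to a finite projective resolution of $N\otimes_ReA$ shows that $N\in\langle M(i)\mid i\in\Z\rangle$.
\end{proof}

\section{A tilting object from simple modules}

Let $L$ be the sum of the simple submodules $S$ of $\Lambda/\rad\Lambda$ with $S\tilde e=0$.

\begin{theorem}
\label{thm:main}
In Setting \ref{setting}, suppose that $\Lambda=\nabla A$ is levelled and Koszul. Then there is a triangle equivalence
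\[
	\sing(eAe)\cong\bd(\Gamma),\qquad\text{where }\Gamma:=\Ext^\bullet_\Lambda(L,L).
\]
If $eA_0$ and $(1-e)A_0$ have no common non-zero direct summand, then $\Gamma=(1-\tilde e)\Lambda^!(1-\tilde e)$.
\end{theorem}

\begin{proof}
Put $V:=M\oplus\cdots\oplus M(\ell-1)$. By Proposition \ref{prop:M} a), $V$ has no self-extensions and $\End(V)=\Lambda$. Hence
\[
	F:=-\otimes_\Lambda V\colon\ \bd(\Lambda)=\kb(\proj\Lambda)\longrightarrow\bd(\gr R)
\]
is fully faithful. It sends $\Lambda$ to $V$, and $\tilde e\Lambda$ to $R\oplus\cdots\oplus R(\ell-1)$. Let $\CC:=\langle L\rangle\subset\bd(\Lambda)$.

\smallskip\noindent
\emph{Step 1: $\pi F$ is fully faithful on $\CC$.}
Let $X,Y\in\CC$, so that $FX,FY\in\langle V\rangle$. For $i<0$, Proposition \ref{prop:M} b) gives $\Hom^\bullet(FX,R(i))=0$. For $j\geq\ell$ we have $\Hom^\bullet(R(j),FY)=0$, since $V_{-j}=0$. The same vanishing holds for $0\leq j<\ell$, since $F$ is fully faithful and $\Hom^\bullet(\tilde e\Lambda,L)=L\tilde e=0$. Now apply Lemma \ref{lem:pi}.

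\smallskip\noindent
\emph{Step 2: $\pi F\colon\CC\to\sing(R)$ is essentially surjective.}
Its essential image $\GG$ is a thick subcategory, by Step 1 and because idempotents split in $\CC$. We show, by induction on the level, that $\pi FS\in\GG$ for every simple $\Lambda$-module $S$. If $S\tilde e=0$, then $S\in\CC$. Otherwise the projective cover $P$ of $S$ is a summand of $\tilde e\Lambda$. Then $\pi FP=0$, so $\pi FS\cong\pi F(\rad P)[1]$, and the composition factors of $\rad P$ have lower level. This proves the claim. It follows that $\pi V=\pi F\Lambda\in\GG$, so $\GG=\sing(R)$ by Proposition \ref{prop:M} c).

\smallskip\noindent
\emph{Step 3: $\CC\cong\bd(\Gamma)$.}
Write $L=\bigoplus_aS_a$ with each $S_a$ simple, and put
\[
	T:=\bigoplus_aS_a[-s(S_a)].
\]
Then $\langle T\rangle=\CC$, and
\[
	\Hom(T,T[n])=\bigoplus_{a,b}\Ext_\Lambda^{\,n+s(S_a)-s(S_b)}(S_a,S_b).
\]
By Lemma \ref{lem:kos}, this is zero for $n\neq0$ and is all of $\Gamma$ for $n=0$, with composition given by the Yoneda product. So $T$ is a tilting object of $\CC$ with $\End(T)=\Gamma$. A non-zero non-invertible map between indecomposable summands of $T$ strictly lowers the level, so $\Gamma$ is directed. Theorem \ref{thm:tilt} now gives $\CC\cong\kb(\proj\Gamma)=\bd(\Gamma)$.

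\smallskip
For the last assertion, the condition on summands says that $e$ is central in $A_0/\rad A_0$. Then $\tilde e$ is central in $\Lambda/\rad\Lambda=(A_0/\rad A_0)^\ell$. Thus $L=(1-\tilde e)(\Lambda/\rad\Lambda)$, and $\Gamma=(1-\tilde e)\Lambda^!(1-\tilde e)$.
\end{proof}

\begin{remark}
A reader who prefers to quote the theorems of Orlov and Minamoto--Mori may skip Section \ref{sec:M}. As in \cite{Thi20}, they give $\sing(R)\cong\bd(\Lambda)/\langle\tilde e\Lambda\rangle$. The category $\CC$ embeds into this quotient because $L\tilde e=0$, and the induction of Step 2 shows that the embedding is an equivalence. Step 3 then finishes the proof, again without mutations.
\end{remark}

\begin{remark}
\label{rem:hyp}
The formula with $(1-\tilde e)\Lambda^!(1-\tilde e)$ needs both the equality of parameters and the condition on summands. For the first, let $A$ be the path algebra of an oriented cycle with two arrows of degree $1$, and let $e$ be a vertex. Then $\ell=1$, while $eAe$ is a polynomial ring on a generator of degree $2$ and has parameter $2$. For the second, let $A=M_2(k[x])$ with $\deg x=1$, and let $e$ be a diagonal matrix unit. In both cases the other hypotheses hold and $\sing(eAe)=0$, but $(1-\tilde e)\Lambda^!(1-\tilde e)=k$.
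\end{remark}

The other equivalence proved in \cite{Thi20} also follows from Proposition \ref{prop:M}. No Koszul hypothesis is involved.

\begin{corollary}[{\cite[Theorem A]{Thi20}}]
Assume (i) and (ii) of Setting \ref{setting} with $\ell=2$. Put $e':=1-e$, and suppose that $eA_0e'=e'A_0e=0$. Then $\sing(eAe)\cong\bd(\Lambda')$, where $\Lambda':=(1-\tilde e)\Lambda(1-\tilde e)$.
\end{corollary}

\begin{proof}
Both factors of $A_0=R_0\times e'A_0e'$ have finite global dimension. So (iii) holds, and the triangular matrix algebra $\Lambda'$ has finite global dimension. Let $V':=e'M(-1)\oplus e'M$. Proposition \ref{prop:M} a) gives $\Hom^\bullet(V',V')=\Lambda'$ and $\Hom^\bullet(e'M,R)=eA_0e'=0$. Together with part b), this shows that $\Hom^\bullet(V',R(i))=0$ for $i<0$. Since $e'A_0e=0$, we also have $\Hom^\bullet(R(j),V')=V'_{-j}=0$ for $j\geq0$. By Lemma \ref{lem:pi}, the functor $\pi(-\otimes_{\Lambda'}V')$ is fully faithful on $\kb(\proj\Lambda')=\bd(\Lambda')$. Its essential image is thick and contains $\pi M(-1)$ and $\pi M$, so it is all of $\sing(R)$ by part c), twisted by $-1$.
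\end{proof}

We end by reading off a well-known case of \cite{IT13} from Theorem \ref{thm:main}.

\begin{example}
Let $k$ have characteristic zero, let $S=k[x_1,x_2,x_3]$ with $\deg x_i=1$, and let $G=\frac13(1,1,1)$. Take the skew-group algebra $A=S\#G$ and $e=\frac13\sum_{g\in G}g$, so that $R=S^G$ and $\ell=3$. The algebra $\Lambda$ is the product of three copies of the Beilinson algebra of $\mathbb P^2$, each with one vertex at each of the levels $0,1,2$. The idempotent $\tilde e$ selects one vertex from each copy, at levels $0$, $1$ and $2$ respectively. The two remaining simple modules of a copy are linked by $\Ext^1\cong k^3$ in the first and third cases, and by $\Ext^2\cong\bigwedge^2k^3$ in the second. Hence $\sing(S^G)$ is the product of three copies of the derived category of the Kronecker quiver with three arrows.
\end{example}

\begin{thebibliography}{AIR15}

\bibitem[AIR15]{AIR15}
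C.~Amiot, O.~Iyama, and I.~Reiten.
Stable categories of Cohen--Macaulay modules and cluster categories.
{\em Amer. J. Math.}, 137(3):813--857, 2015.

\bibitem[Ami13]{Ami13}
C.~Amiot.
Preprojective algebras, singularity categories and orthogonal decompositions.
In {\em Algebras, quivers and representations}, Abel Symp. 8, pages 1--11. Springer, 2013.

\bibitem[BS15]{BS15}
J.~Burke and G.~Stevenson.
The derived category of a graded Gorenstein ring.
In {\em Commutative algebra and noncommutative algebraic geometry, Vol. II}, Math. Sci. Res. Inst. Publ. 68, pages 93--123. Cambridge Univ. Press, 2015.

\bibitem[Buc87]{Buc87}
R.-O.~Buchweitz.
Maximal Cohen--Macaulay modules and Tate cohomology over Gorenstein rings.
Manuscript, 1987.

\bibitem[CLZ21]{CLZ21}
X.~Chen, L.~Liu, and J.~Zeng.
Tilting objects in singularity categories of certain toric Gorenstein singularities.
arXiv:2106.14161, 2021.

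\bibitem[Hil95]{Hil95}
L.~Hille.
Consistent algebras and special tilting sequences.
{\em Math. Z.}, 220(2):189--205, 1995.

\bibitem[IT13]{IT13}
O.~Iyama and R.~Takahashi.
Tilting and cluster tilting for quotient singularities.
{\em Math. Ann.}, 356(3):1065--1105, 2013.

\bibitem[IY20]{IY20}
O.~Iyama and D.~Yang.
Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller.
{\em Amer. J. Math.}, 142, 2020. arXiv:1702.04475.

\bibitem[Kel94]{Kel94}
B.~Keller.
Deriving DG categories.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 27(1):63--102, 1994.

\bibitem[MM11]{MM11}
H.~Minamoto and I.~Mori.
The structure of AS-Gorenstein algebras.
{\em Adv. Math.}, 226(5):4061--4095, 2011.

\bibitem[MU16]{MU16}
I.~Mori and K.~Ueyama.
Stable categories of graded maximal Cohen--Macaulay modules over noncommutative quotient singularities.
{\em Adv. Math.}, 297:54--92, 2016.

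\bibitem[Orl09]{Orl09}
D.~Orlov.
Derived categories of coherent sheaves and triangulated categories of singularities.
In {\em Algebra, arithmetic, and geometry, Vol. II}, Progr. Math. 270, pages 503--531. Birkh\"auser, 2009.

\bibitem[Thi20]{Thi20}
L.-P.~Thibault.
Tilting objects in singularity categories and levelled mutations.
arXiv:2004.02655, 2020.

\bibitem[Ver96]{Ver96}
J.-L.~Verdier.
Des cat\'egories d\'eriv\'ees des cat\'egories ab\'eliennes.
{\em Ast\'erisque}, 239, 1996.

\end{thebibliography}

\end{document}
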